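# SINR percolation for Cox processes needs only finite interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tóbiás proved that the signal-to-interference-plus-noise (SINR) graph of an asymptotically essentially connected Cox process has a supercritical phase in two cases: the path loss has compact support, or the environment has finite range of dependence and an exponential moment. We remove these assumptions. For arbitrary i.i.d. powers and possibly singular path loss, a supercritical phase exists if and only if the interference is finite and some signal exceeds the noise. This settles the question left open for Poisson–Voronoi and Poisson–Delaunay street systems. We also identify the critical intensity for a class of planar Cox processes, and determine the order of the critical interference factor in every dimension.

## 1. Model and results

### 1.1 The model

Let $d\ge2$. Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the supremum norm, $Q_t(x)=x+[-t/2,t/2]^d$ and $Q_t=Q_t(0)$. Let $\Lambda$ be a stationary random measure on $\mathbb R^d$ with $\mathbb E\Lambda(Q_1)=1$, and let $\Lambda_B$ denote its restriction to $B$.

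Given $\Lambda$, let $X$ be a Poisson process with intensity $\lambda\Lambda$. Its points carry i.i.d. powers $P_x\in[0,\infty)$, distributed as a variable $P$. The path-loss function $\ell:[0,\infty)\to[0,\infty]$ is nonincreasing, right-continuous, and finite on $(0,\infty)$. If $\ell(0)=\infty$, we assume that $\Lambda$ has no atoms.

Fix $\tau>0$ and $N_0\ge0$. For $\gamma\ge0$, the *SINR graph* $G_\gamma$ joins $x,y\in X$ if
$$P_x\,\ell(|x-y|)>\tau\Big(N_0+\gamma\sum_{w\in X\setminus\{x,y\}}P_w\,\ell(|w-y|)\Big)\tag{1}$$
and the same holds with $x$ and $y$ exchanged. The sum is the *interference*; it is omitted when $\gamma=0$. A graph *percolates* if it has an infinite component. With $\sup\emptyset=0$, put
$$\gamma^*(\lambda)=\sup\{\gamma>0:\mathbb P(G_\gamma\text{ percolates})>0\},\qquad 
\lambda^*=\inf\{\lambda>0:\gamma^*(\lambda')>0\ \ \forall\lambda'\ge\lambda\}.$$
In [T], $\lambda^*$ is denoted $\lambda_{N_0,\tau}$.

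We use two notions of Hirsch, Jahnel and Cali [HJC], as stated in [T]. The measure $\Lambda$ is **stabilizing** if there is a field $(R_y)$, jointly stationary with $\Lambda$, such that $R(B)=\sup_{y\in B\cap\mathbb Q^d}R_y$ satisfies:

- $\varepsilon(t):=\mathbb P(R(Q_t)\ge t)\to0$ as $t\to\infty$;
- for $t\ge1$ and bounded measurable $f\ge0$, the variables $f(\Lambda_{Q_t(x)})\mathbf 1\{R(Q_t(x))<t\}$ are independent when $x$ ranges over a finite set with mutual distances greater than $3t$.

No rate of decay of $\varepsilon$ is assumed. A stabilizing $\Lambda$ is **asymptotically essentially connected** if, for all large $t$, the event $R(Q_{2t})<t/2$ implies:

- $\operatorname{supp}\Lambda_{Q_t}$ has a component of diameter at least $t/3$;
- all its components of diameter at least $t/9$ lie in one component of $\operatorname{supp}\Lambda_{Q_{2t}}$.

The edge-length measures of Poisson–Voronoi and Poisson–Delaunay tessellations are examples [HJC, §3.1]. They do not have finite range of dependence.

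### 1.2 Previous results

The following results assume that $\ell$ is bounded, continuous and integrable.

Dousse, Franceschetti, Macris, Meester and Thiran [DFMMT] treated the planar Poisson process with constant powers. They showed that $\lambda^*$ equals the critical intensity $\lambda_c$ of $G_0$. Jahnel and Tóbiás [JT, Theorem 2.3] extended this to all $d\ge2$.

Tóbiás [T, Theorem 2.4] proved $\lambda^*<\infty$ for $P\equiv1$, $\ell(0)>\tau N_0$ and asymptotically essentially connected $\Lambda$, provided that

- (a) $\ell$ has compact support, or
- (b) $\Lambda$ has finite range of dependence and $\Lambda(Q_1)$ has an exponential moment.

He posed the case of Voronoi and Delaunay tessellations with $\ell$ of unbounded support as an open question.

The strongest extension I know is [JT, Theorem 2.1], which allows unbounded powers. It still requires either (a) together with $\mathbb EP<\infty$, or (b) together with an exponential moment of $P$. In both papers, connectedness can be traded for a long connection range.

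Dousse, Baccelli and Thiran [DBT] showed $\gamma^*(\lambda)=O(1/\lambda)$ for the planar Poisson process, with a lower bound of the same order under (a). In [T] these bounds are given for planar finite-range environments whose local masses are bounded away from zero.

### 1.3 New results

Consider a signal condition and an interference condition:

**(S)** There are $p,r>0$ with $\mathbb P(P\ge p)>0$ and $p\,\ell(r)>\tau N_0$.

**(I)** $\displaystyle\int_{\mathbb R^d}\mathbb E\big[1\wedge P\ell(|y|)\big]\,dy<\infty$.

**Theorem 1.** *Let $\Lambda$ be asymptotically essentially connected. The following are equivalent:*

1. *$\lambda^*<\infty$.*
2. *For some $\lambda,\gamma>0$, the graph $G_\gamma$ has an edge with positive probability.*
3. *(S) and (I) hold.*

*If $\Lambda$ is only stabilizing, there is $r_0<\infty$, depending only on the environment, such that $\lambda^*<\infty$ whenever (I) holds and (S) holds with $r\ge r_0$.*

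The standing assumptions of [T] imply (S) and (I). Hence the main theorem of [T] holds **with neither (a) nor (b)**, and its open question has a positive answer. Theorem 1 also contains every case of [JT, Theorem 2.1].

For $\ell(s)=1\wedge s^{-\alpha}$ or $\ell(s)=s^{-\alpha}$ with $\alpha>d$, condition (I) reads $\mathbb EP^{d/\alpha}<\infty$. So even the mean power may be infinite, where previously an exponential moment was required.

**Theorem 2.** *Assume constant powers, $N_0>0$, (S) and (I). Then $\lambda^*=\lambda_c$ in each of the following cases:*

1. *$\Lambda$ is Lebesgue measure and $d\ge2$.*
2. *$d=2$, and $\Lambda$ is stabilizing, positively associated, and invariant in law under the symmetries of the square.*

*In case 2, for every $\lambda$, we have $\gamma^*(\lambda)>0$ if and only if $G_0$ percolates.*

Positive association means that bounded nondecreasing functionals of $\Lambda$ have nonnegative covariance. Case 2 includes shot-noise environments with a compactly supported radial kernel, and environments modulated by a Poisson–Boolean model of fixed radius. Indeed, these are monotone finite-range functions of a Poisson process.

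Case 1 extends [JT] to singular $\ell$. In particular it gives percolation for $\ell(s)=s^{-\alpha}$, a conjecture of [DBT] recorded in [T, §2.2].

**Theorem 3.** *Let $\Lambda$ be asymptotically essentially connected. Assume (S), (I), $N_0>0$, $\ell(0)<\infty$ and $\hat p:=\operatorname{ess\,sup}P<\infty$. Then*
$$0<\liminf_{\lambda\to\infty}\lambda\gamma^*(\lambda)\le\limsup_{\lambda\to\infty}\lambda\gamma^*(\lambda)<\infty .$$
*If $\Lambda$ is Lebesgue measure, then*
$$\lim_{\lambda\to\infty}\lambda\gamma^*(\lambda)=\frac{\hat p\,\ell(0)-\tau N_0}{\tau\,\mathbb E[P]\int_{\mathbb R^d}\ell(|y|)\,dy}.$$

### 1.4 Method

The proofs in [DFMMT, T, JT] bound the interference along a contour by an exponential Markov inequality. We instead split the interference into scales.

A renormalization in the style of Gouéré [G] shows that blocking is unlikely at each scale. To obtain an infinite path, we then glue crossings of growing rectangles. This classical step needs summable failure probabilities, which stabilization without a rate does not supply directly.

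The new device is to stop the renormalization for the $k$-th rectangle at an earlier scale $j(k)$, chosen according to the mean interference at each scale. The gap $k-j(k)$ makes the failure probabilities summable. Each skipped scale is so weak that it creates at most one small obstacle.

For Poisson processes, related results under optimal integrability conditions are known for the vacant set of the Boolean model [ATT, P2] and for level sets of unmarked shot noise [BM].

## 2. Decoupling

In §§2–6, $\Lambda$ is stabilizing. An event is *determined by* $B$ if it depends only on $\Lambda_B$ and on the points of $X$ in $B$ with their powers.

**Lemma 4.** *Let $t\ge1$, and let $x_1,\dots,x_m\in\mathbb Z^d$ satisfy $\|x_i-x_j\|>3t$ for $i\ne j$. If $A_i$ is determined by $Q_t(x_i)$, then*
$$\mathbb P\Big(\bigcap_iA_i\Big)\le\prod_i\big(\mathbb P(A_i)+\varepsilon(t)\big),\qquad 
|\mathbb P(A_1\cap A_2)-\mathbb P(A_1)\mathbb P(A_2)|\le2\varepsilon(t).$$

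*Proof.* Given $\Lambda$, the events $A_i$ are independent, with probabilities $V_i=g_i(\Lambda_{Q_t(x_i)})$ for measurable functions $g_i$. Put $V_i'=V_i$ if $R(Q_t(x_i))<t$, and $V_i'=1$ otherwise.

Apply stabilization to $f=\iota\circ(g_1,\dots,g_m)$, where $\iota:[0,1]^m\to[1,2]$ is a Borel isomorphism. The $i$-th of the resulting independent variables determines $V_i'$, so the $V_i'$ are independent. Both claims now follow from $0\le V_i\le V_i'\le1$ and $\mathbb E(V_i'-V_i)\le\varepsilon(t)$. ∎

The second bound shows that the model is mixing under integer shifts, hence ergodic. The ergodic theorem for random measures [DV, §12.2] gives
$$\Lambda(B)/\operatorname{vol}(B)\to1\quad\text{a.s.}\tag{2}$$
as $B$ increases to $\mathbb R^d$ through centred cubes or centred balls.

## 3. Avoiding distant interference

Define the absolute constant $\delta$ by $26\delta=16^{-37^2}$. Call $n\in\mathbb N$ *admissible* if $\varepsilon(t)\le\delta$ for all $t\ge n$. All large $n$ are admissible.

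Identify $\mathbb Z^2$ with $\mathbb Z^2\times\{0\}^{d-2}$. For an event $\mathcal G$, let $\mathcal G_z$ be its translate by $nz$. Put
$$F(z)=\sup_{y\in Q_{6n}(nz)}\ \sum_{w\in X\setminus Q_{8n}(nz)}P_w\,\ell(|w-y|).$$

**Proposition 5.** *There is $c_d>0$, depending only on $d$, with the following property. Let $n$ be admissible, and let $\mathcal G$ be determined by $Q_{8n}$, with $\mathbb P(\mathcal G)\ge1-\delta$. Let $M>0$ satisfy*
$$\lambda\int_{|y|\ge n/2}\mathbb E\Big[1\wedge\frac{P\ell(|y|)}M\Big]dy\le c_d.\tag{3}$$
*Then almost surely there is an infinite nearest-neighbour connected set of sites $z\in\mathbb Z^2$ at which $\mathcal G_z$ occurs and $F(z)\le M$.*

*Proof.* Replacing $\ell$ by $\ell/M$, we may take $M=1$. On $\mathbb Z^2$, distances and diameters refer to $\|\cdot\|$, and a *$*$-path* is a path with steps of norm one. Constants $C$ depend only on $d$. Set
$$L=100,\qquad L_j=L^j,\qquad K=12^d/\delta,\qquad\phi(s)=\mathbb E[1\wedge P\ell(s)].$$

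**Step 0: splitting into scales.** For $i\ge1$ define a random measure $\xi_i$, a field $Y_i$ and a number $a_i$ by
$$\xi_i(B)=\sum_{w\in X\cap B}1\wedge P_w\ell(nL_{i-1}),\qquad Y_i(z)=\xi_i\big(Q_{8nL_i}(nz)\big),\qquad a_i=\lambda(nL_i)^d\phi(nL_{i-1}).$$
Then
$$\mathbb E[\xi_i(B)\mid\Lambda]=a_i\,\Lambda(B)/(nL_i)^d.\tag{4}$$

The shells $\{nL_{i-1}/2\le|y|\le nL_{i-1}\}$ are disjoint and $\phi$ is nonincreasing. Hence $\sum_{i\ge1}a_i\le C\lambda\int_{|y|\ge n/2}\phi(|y|)\,dy$. We choose $c_d$ so that (3) implies
$$K\sum_{i\ge1}a_i\le\tfrac14.\tag{5}$$

A point of $Q_{8nL_i}(nz)\setminus Q_{8nL_{i-1}}(nz)$ is at distance at least $4nL_{i-1}-3n\ge nL_{i-1}$ from $Q_{6n}(nz)$. If $Y_i(z)<1$, none of its summands is truncated. Therefore
$$\sum_{i\ge1}Y_i(z)<1\quad\Longrightarrow\quad F(z)<1.\tag{6}$$

**Step 1: a uniform bound at every scale.** For $j\ge0$, call $z$ *$j$-closed* if $\mathcal G_z$ fails or $Y_i(z)>Ka_i$ for some $1\le i\le j$. Let $A_j(u)$ be the event that a $j$-closed $*$-path in $\{\|z-u\|\le2L_j\}$ joins $\{\|z-u\|\le L_j\}$ to $\{\|z-u\|=2L_j\}$. This event is determined by $Q_{12nL_j}(nu)$. It occurs whenever a $j$-closed $*$-path of diameter greater than $4L_j$ comes within distance $L_j$ of $u$.

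We claim that
$$q_j:=\mathbb P(A_j(0))\le25\delta\qquad\text{for all }j\ge0.\tag{7}$$
For $j=0$, use a union bound over 25 sites.

Suppose (7) holds for $j$. By (4) and Markov's inequality, the event $\xi_{j+1}(Q_{12nL_{j+1}})>Ka_{j+1}$ has probability at most $12^d/K=\delta$. Outside this event, a path realizing $A_{j+1}(0)$ is $j$-closed.

Such a path has diameter at least $L_{j+1}$. It comes within distance $L_j$ of some $u,v\in L_j\mathbb Z^2$ with $\|u\|=L_{j+1}$ and $\|v\|=2L_{j+1}$. Thus $A_j(u)\cap A_j(v)$ occurs. There are $8L\cdot16L$ such pairs, and $\|nu-nv\|\ge100nL_j>3\cdot12nL_j$. Lemma 4 gives
$$q_{j+1}\le\delta+128L^2(26\delta)^2\le25\delta .$$

**Step 2: choosing where to stop.** Let $U_k=[0,L_{k+1}]^2\cap\mathbb Z^2$. For $0\le j<k$, put $h=k-j$. Let $E_{j,k}$ be the event that $U_k$ contains a $j$-closed $*$-path of diameter at least $5^hL_j$.

The image of such a path under $z\mapsto\lfloor z/L_j\rfloor$ contains a self-avoiding $*$-path with $N=5^h$ sites. At each of its sites $u$, the event $A_j(L_ju)$ occurs. There are at most $(L^{h+1}+1)^28^N$ candidates for this path.

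In each candidate, at least $N/37^2$ sites lie in one class modulo $37\mathbb Z^2$. Since $37>3\cdot12$, Lemma 4 applies to them. By (7),
$$\mathbb P(E_{j,k})\le(L^{h+1}+1)^2\,8^N(26\delta)^{N/37^2}=(L^{h+1}+1)^2\,2^{-5^h}\le CL^{-(2d+4)h}.\tag{8}$$

Set $a_0=1$. For $k\ge1$ define the deterministic index
$$j(k)=\max\big\{0\le j<k:\ a_j\ge L^{-(2d+3)(k-j)}\big\}.$$
By (8), $\mathbb P(E_{j(k),k})\le Ca_{j(k)}L^{-(k-j(k))}$. Consequently
$$\sum_k\mathbb P(E_{j(k),k})\le C\sum_{j\ge0}\sum_{h\ge1}a_jL^{-h}<\infty .$$
So, almost surely, $E_{j(k),k}$ fails for all large $k$.

**Step 3: the skipped scales.** For $j(k)<i<k$, let
$$O_{i,k}=\{z\in U_k:\ Y_i(z)>2^{-(k-i)-2}\}.$$
We claim that almost surely, for all large $k$, each $O_{i,k}$ has diameter at most $12L_i$.

Put $g=k-i$. By the maximality of $j(k)$,
$$a_i<L^{-(2d+3)g}.\tag{9}$$
Consider the cubes $D_u=Q_{10nL_i}(nL_iu)$ for $u\in[0,L^{g+1}]^2\cap\mathbb Z^2$. Call $D_u$ *heavy* if $\xi_i(D_u)>2^{-g-2}$. If $z\in O_{i,k}$, then $D_{\lfloor z/L_i\rfloor}$ is heavy, because it contains $Q_{8nL_i}(nz)$. So if $O_{i,k}$ has diameter greater than $12L_i$, there are two disjoint heavy cubes.

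By (2), $W:=\sup_k\Lambda(Q_{4nL_{k+1}})/(nL_k)^d$ is almost surely finite. The cubes $D_u$ lie in $Q_{4nL_{k+1}}$ and cover each point at most $121$ times. By (4) and Markov's inequality,
$$\sum_u\mathbb P(D_u\text{ is heavy}\mid\Lambda)\le121\cdot2^{g+2}\,W a_iL^{dg}\le484\,Wa_iL^{(d+1)g}.$$
Given $\Lambda$, disjoint cubes are heavy independently. Using (9), we get
$$\mathbb P(\operatorname{diam}O_{i,k}>12L_i\mid\Lambda)\le(484W)^2a_i^2L^{(2d+2)g}\le(484W)^2a_iL^{-g}.$$
This is summable over $i,g\ge1$. The Borel–Cantelli lemma, applied conditionally on $\Lambda$, proves the claim.

**Step 4: the large scales.** If $z\in U_k$ and $i\ge k$, then $Y_i(z)\le\xi_i(Q_{4nL_{i+1}})$. Also
$$\mathbb E\sum_{i\ge1}\xi_i(Q_{4nL_{i+1}})=(4L)^d\sum_{i\ge1} a_i<\infty .$$
Hence almost surely, for all large $k$, we have $\sum_{i\ge k}Y_i(z)\le\frac14$ throughout $U_k$.

**Step 5: crossings.** Take $k$ so large that the conclusions of Steps 2–4 hold. Write $j=j(k)$ and $h=k-j$. Call $z\in U_k$ *usable* if it is not $j$-closed and lies in no $O_{i,k}$ with $j<i<k$. At a usable site $\mathcal G_z$ occurs, and by (5),
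$$\sum_{i\ge1}Y_i(z)\le K\sum_{1\le i\le j}a_i+\sum_{j<i<k}2^{-(k-i)-2}+\frac14\le\frac34 .$$
Thus $F(z)<1$ by (6).

Let $T_k=[0,L_{k+1}]\times[0,L_k]$ for even $k$, and $T_k=[0,L_k]\times[0,L_{k+1}]$ for odd $k$. We show that a nearest-neighbour path $\pi_k$ of usable sites crosses $T_k$ the long way.

Suppose not. By planar duality, a $*$-path of unusable sites joins the two long sides of $T_k$. Call the short coordinate the *height*. For each of the $h-1$ indices $j<i<k$, delete from $\{0,\dots,L_k\}$ an interval of at most $13L_i$ integers that covers the heights of $O_{i,k}\cap T_k$.

Since $13\sum_{i<k}L_i<L_k/2$, more than $L_k/2$ heights remain, and they form at most $h$ intervals. Some subpath crosses the longest of these intervals while its heights stay in that interval. This subpath avoids every $O_{i,k}$, so it is $j$-closed. Its diameter is at least
$$\frac{L_k}{2h}-1\ge\Big(\frac{100^h}{2h}-1\Big)L_j\ge5^hL_j .$$
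This contradicts the failure of $E_{j,k}$.

Finally, $\pi_k$ crosses $T_{k+1}$ the short way, so it meets $\pi_{k+1}$. The union of the paths $\pi_k$ over all large $k$ is the required set. ∎

## 4. A finite-size criterion and the proof of Theorem 1

Let $G_0[B]$ be the subgraph of $G_0$ induced by the points in $B$. A *seed rule* selects a set $S_0\subseteq X\cap Q_n$, measurably as a function of the environment and the marked points in $Q_n$. By translation it selects $S_z\subseteq X\cap Q_n(nz)$.

Let $\mathcal B$ be the event that $S_0\neq\emptyset$ and that all the sets $S_z$ with $z\in\mathbb Z^2$, $|z|\le1$, lie in a single component of $G_0[Q_{6n}]$. This block event is modelled on [HJC, §5.2]. It does not involve interference.

**Proposition 6.** *Assume (I) and fix $\lambda$. If $\mathbb P(\mathcal B)>1-\delta$ for some admissible $n$ and some seed rule, then $G_\gamma$ percolates almost surely for some $\gamma>0$.*

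*Proof.* Let $\mathcal G$ be the event that $\mathcal B$ occurs and that

- every edge $\{x,y\}$ of $G_0[Q_{6n}]$ satisfies $(P_x\wedge P_y)\,\ell(|x-y|)>\tau N_0+1/M$;
- every $y\in X\cap Q_{6n}$ satisfies $\sum_{w\in X\cap Q_{8n},\,w\ne y}P_w\ell(|w-y|)\le M$.

There are finitely many points in $Q_{8n}$, so $\mathbb P(\mathcal G)\to\mathbb P(\mathcal B)$ as $M\to\infty$. By (I) and dominated convergence, (3) holds for large $M$. Fix $M$ so that Proposition 5 applies, and put $\gamma=1/(2\tau M^2)$.

Let $z$ belong to the infinite set given by that proposition. The interference at every point of $X\cap Q_{6n}(nz)$ is at most $2M$. Since $\tau(N_0+2\gamma M)=\tau N_0+1/M$, every edge of $G_0[Q_{6n}(nz)]$ belongs to $G_\gamma$. The nonempty seeds $S_z$ along the infinite set therefore lie in one component of $G_\gamma$, which is infinite. ∎

**Proof of Theorem 1.** Clearly 1 implies 2.

*2 implies 3.* If (S) fails, then almost surely $P_x\ell(s)\le\tau N_0$ for all $x$ and $s$, so there are no edges.

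Suppose (I) fails. With $\phi(s)=\mathbb E[1\wedge P\ell(s)]$, we have $\int\phi(2|w|)\,dw=\infty$. The superlevel sets of this bounded integrand are centred balls or all of $\mathbb R^d$. Hence (2) and the layer-cake formula give $\int\phi(2|w|)\,\Lambda(dw)=\infty$ almost surely.

By Campbell's theorem [K, §3.2], the sum of a function $f\ge0$ over a Poisson process diverges almost surely when $1\wedge f$ has infinite integral against the intensity measure. Thus the series $\sum_{w\in X}P_w\ell(2|w|)$, whose terms are finite, diverges almost surely. For every $y$, we have $|w-y|\le2|w|$ for all but finitely many $w\in X$. So every interference is infinite, and $G_\gamma$ has no edges for $\gamma>0$.

*3 implies 1.* Take $p,r$ from (S), and call $x\in X$ *strong* if $P_x\ge p$. Strong points at distance at most $r$ are adjacent in $G_0$.

Let $\Xi_z$ be the union of the components of $\operatorname{supp}\Lambda_{Q_n(nz)}$ of diameter at least $n/3$. This compact set is an upper semicontinuous, hence measurable, function of that support. Let $S_z$ consist of the strong points in $Q_n(nz)$ within distance $r/4$ of $\Xi_z$.

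Let $\mathcal E=\{R(Q_{2n})<n/2,\ R(Q_{6n})<3n/2\}$. Covering each of these two cubes by $4^d$ smaller ones gives
$$\mathbb P(\mathcal E^c)\le4^d\big(\varepsilon(n/2)+\varepsilon(3n/2)\big)<\delta/2$$
for large $n$. Fix a large admissible $n$, and apply asymptotic essential connectedness with $t=n$ and $t=3n$. On $\mathcal E$, the set $\Xi_0$ is nonempty, and all $\Xi_z$ with $|z|\le1$ lie in one component $\Gamma$ of $\operatorname{supp}\Lambda_{Q_{6n}}$.

Condition on $\Lambda$. For $Q\in\{Q_n,Q_{6n}\}$, cover $\operatorname{supp}\Lambda_Q$ by finitely many open balls of radius $r/8$ centred in it. Each ball has positive $\Lambda_Q$-mass. So, with probability tending to one as $\lambda\to\infty$, every point of $\operatorname{supp}\Lambda_Q$ is within $r/4$ of a strong point in $Q$, for both choices of $Q$.

Suppose this holds together with $\mathcal E$. Then $S_0\neq\emptyset$. Any two points of the connected set $\Gamma$ are joined by a finite chain in $\Gamma$ with steps at most $r/2$. Replacing the points of such a chain by nearby strong points gives a path in $G_0[Q_{6n}]$ between any two of the seed points in question.

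Let $\mathcal B'\subseteq\mathcal B$ be the event that $\mathcal B$ occurs using only strong points and edges of length at most $r$. We have shown that, for every large $n$,
$$\liminf_{\lambda\to\infty}\mathbb P(\mathcal B')>1-\delta/2.\tag{10}$$
Proposition 6 now gives $\lambda^*<\infty$.

*The stabilizing case.* By (2), there is an admissible $n$ with $\mathbb P(\Lambda(Q_n)>0)>1-\delta$. Put $r_0=3n\sqrt d$, and let $S_0$ consist of all strong points in $Q_n$. If $r\ge r_0$, then $\mathcal B$ occurs whenever $S_0\ne\emptyset$. This has probability greater than $1-\delta$ for all large $\lambda$, so Proposition 6 applies. ∎

## 5. Proof of Theorem 2

Let $P\equiv p$. Then $G_0$ is the Gilbert graph joining points at distance less than
$$r_B=\sup\{s:p\ell(s)>\tau N_0\}\in(0,\infty).$$
Since $G_\gamma\subseteq G_0$, we have $\gamma^*(\lambda)=0$ unless $G_0$ percolates. In particular $\lambda^*\ge\lambda_c$.

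Call a component *large* if its diameter is at least $n/3$. Let $\mathcal U_n$ be the event that $G_0[Q_n]$ has a large component and that all large components of $G_0[Q_{3n}]$ lie in one component of $G_0[Q_{6n}]$. Take $S_0$ to be the union of the large components of $G_0[Q_n]$. Then $\mathcal U_n\subseteq\mathcal B$. By Proposition 6, $\gamma^*(\lambda)>0$ whenever $\limsup_n\mathbb P(\mathcal U_n)=1$.

**Case 1.** Let $\lambda>\lambda_c$. Penrose and Pisztora [PP] (see also [P1, Chapter 10]) proved the following. For each $\eta\in(0,1)$, with probability tending to one as $s\to\infty$, the graph $G_0[Q_s]$ has a component crossing the cube and no other component of diameter at least $\eta s$. Applying this with $s=n$ and $s=3n$ gives $\mathbb P(\mathcal U_n)\to1$.

**Case 2.** Suppose $G_0$ percolates. By ergodicity it does so almost surely. Let $\mathcal O$ be the union of the open discs of radius $r_B/2$ centred at the points of $X$.

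Increasing events for $X$ are positively correlated. Indeed, given $\Lambda$ this is the Harris–FKG inequality [LP, Theorem 20.4], and their conditional probabilities are nondecreasing functions of $\Lambda$.

Let $H(a,b)$ be the event that a curve in $\mathcal O$ crosses $[-a,a]\times[-b,b]$ from left to right. With probability tending to one as the integer $t$ grows, an unbounded component of $\mathcal O$ meets $[-t,t]^2$. It then crosses $[t,3t]\times[-3t,3t]$, or one of its three rotations, the short way. By symmetry and positive correlation, $(1-\mathbb P(H(t,3t)))^4\to0$. Hence also $\mathbb P(H(t,40t))\to1$.

We use the theorem of Köhler-Schindler and Tassion [KT, Theorem 1]. For each $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ with the following property. In every positively associated bond percolation on $\mathbb Z^2$ that is invariant under the lattice symmetries, the corresponding crossing events satisfy
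$$\mathbb P(H(\rho t,t))\ge\psi_\rho\big(\mathbb P(H(t,\rho t))\big).$$
Apply this on $2^{-m}\mathbb Z^2$, declaring an edge open if it lies in $\mathcal O$. Since $\mathcal O$ is open, the indicators of lattice crossings converge to those of continuum crossings as $m\to\infty$. So the inequality holds for $\mathcal O$, and $\mathbb P(H(40t,t))\to1$.

Put $n=20t$. Cut $Q_{4n}$ into 40 horizontal strips of width $n/10$, and likewise into 40 vertical strips. With probability tending to one, $\mathcal O$ crosses all 80 strips the long way. These crossings form a connected net.

A large component of $G_0[Q_{3n}]$ yields a polygonal curve in $\mathcal O\cap Q_{3n}$ whose extent in some coordinate exceeds $n/5$. This curve crosses a strip the short way, so it meets the net. The discs meeting the net have their centres in $Q_{6n}$ when $n$ is large. Thus all large components of $G_0[Q_{3n}]$ are joined in $G_0[Q_{6n}]$.

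Moreover, the net contains a curve crossing $[-n/4,n/4]\times[0,n/10]$ from left to right. For large $n$, the centres of the discs meeting this curve lie in a large component of $G_0[Q_n]$. Hence $\mathbb P(\mathcal U_{20t})\to1$, and $\gamma^*(\lambda)>0$. Since percolation of $G_0$ is monotone in $\lambda$, we conclude that $\lambda^*=\lambda_c$. ∎

## 6. Proof of Theorem 3

Put $\kappa=\hat p\,\ell(0)/\tau-N_0$ and $\beta=\mathbb E[P]\int\ell(|y|)\,dy$. The assumptions give $\kappa,\beta\in(0,\infty)$. Define
$$J_\lambda(y)=\frac1\lambda\sum_{w\in X\cap Q_{8n}}P_w\,\ell(|w-y|).$$
If $\Lambda$ is Lebesgue measure and $n$ is fixed, then as $\lambda\to\infty$,
$$\sup_y\Big|J_\lambda(y)-\mathbb E[P]\int_{Q_{8n}}\ell(|w-y|)\,dw\Big|\to0\quad\text{in probability}.\tag{11}$$
To see this, partition $Q_{8n}$ into cubes of diameter at most $s$, and apply the law of large numbers in each. By monotonicity of $\ell$, the remaining error is at most $\mathbb E[P]\int[\ell((|w|-s)_+)-\ell(|w|+s)]\,dw$. This tends to zero with $s$.

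**Lower bounds.** Take $p,r$ from (S) and an admissible $n$ satisfying (10). Suppose that constants $b,b'>0$ satisfy
$$\limsup_{\lambda\to\infty}\mathbb P\Big(\sup_yJ_\lambda(y)>b\Big)\le\frac\delta2,\qquad 
\mathbb E[P]\int_{|y|\ge n/2}\ell(|y|)\,dy\le c_d\,b'.\tag{12}$$
For large $\lambda$, Proposition 5 applies with $\mathcal G=\mathcal B'\cap\{\sup_y J_\lambda(y)\le b\}$ and $M=b'\lambda$. Along the resulting infinite set, the interference is at most $(b+b')\lambda$. The edges used in $\mathcal B'_z$ belong to $G_\gamma$ when $\gamma(b+b')\lambda<p\ell(r)/\tau-N_0$, and then the seeds join up as in Proposition 6. Hence
$$\liminf_{\lambda\to\infty}\lambda\gamma^*(\lambda)\ge\frac{p\ell(r)/\tau-N_0}{b+b'}>0 .$$

In general, (12) holds for large $b,b'$, because $\mathbb E\sup_yJ_\lambda(y)\le\ell(0)\mathbb E[P](8n)^d$.

For Lebesgue measure and any $\eta>0$, choose $n$ large. By (11) we may then take $b=\beta+\eta$ and $b'=\eta$. Letting $\eta\downarrow0$, $p\uparrow\hat p$ and $r\downarrow0$ gives the lower bound $\kappa/\beta$.

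**Upper bounds.** Put $\delta'=4^{-d\,25^d}$. Since $N_0>0$ and the powers are bounded, edge lengths are bounded. Choose $n$ greater than this bound, with $\varepsilon(8n)\le\delta'/2$.

Let $\gamma=A/\lambda$. By (1), every non-isolated $y\in X$ satisfies
$$J_\lambda(y)\le\frac\kappa A+\frac{2\hat p\,\ell(0)}\lambda.\tag{13}$$
Let $\mathcal D$ be the event that some $y\in X\cap Q_n$ satisfies (13). It is determined by $Q_{8n}$.

If $\mathbb P(\mathcal D)\le\delta'/2$, then $G_\gamma$ does not percolate. Indeed, an infinite component gives an infinite self-avoiding $*$-path of sites $z\in\mathbb Z^d$ at which $\mathcal D_z$ occurs. There are at most $3^{dN}$ self-avoiding $*$-paths with $N$ sites and a given starting point. Each has at least $N/25^d$ sites in one class modulo $25\mathbb Z^d$. By Lemma 4, the probability that $\mathcal D_z$ occurs along one of them is at most $(3/4)^{dN}$, which tends to zero.

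Since $G_\gamma$ decreases with $\gamma$, it suffices to choose $A$ so that $\limsup_{\lambda}\mathbb P(\mathcal D)<\delta'/2$.

Partition $Q_n$ into finitely many cubes $\Delta$ of diameter at most $r$. For $y\in\Delta$,
$$J_\lambda(y)\ge\frac{\ell(r)}\lambda\sum_{w\in X\cap\Delta}P_w,$$
and the right side converges in probability to $\ell(r)\mathbb E[P]\Lambda(\Delta)$. Cubes with $\Lambda(\Delta)=0$ contain no points. Therefore
$$\limsup_{\lambda\to\infty}\mathbb P(\mathcal D)\le\sum_\Delta\mathbb P\big(0<\ell(r)\mathbb E[P]\Lambda(\Delta)\le\kappa/A\big),$$
which tends to zero as $A\to\infty$. This proves the general upper bound.

For Lebesgue measure, let $A>\kappa/\beta$. Choose $n$ also so large that $\mathbb E[P]\int_{|w|\le n}\ell(|w|)\,dw>\kappa/A$. Then (11) gives $\mathbb P(\mathcal D)\to0$. Thus $\limsup_\lambda\lambda\gamma^*(\lambda)\le\kappa/\beta$. ∎

## 7. Scope

For Voronoi and Delaunay environments we have proved $\lambda^*<\infty$ and, under the assumptions of Theorem 3, $\gamma^*(\lambda)\asymp1/\lambda$. We have not proved $\lambda^*=\lambda_c$ for them. By Proposition 6, that equality would follow if the graph without interference satisfied $\mathbb P(\mathcal U_n)\to1$ for all $\lambda>\lambda_c$. Environments that are not stabilizing, such as Poisson line systems, are not treated here.
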